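\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HS}{\mathcal{HS}}

\title{A short proof that stability is not open or generic\\ in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cardona proved that every stable hypersurface in a symplectic four-manifold
has a $C^0$-small stable deformation near which the generic hypersurface is
unstable. We give an elementary proof of this theorem. It rests on folding a
planar arc in action-angle coordinates, and on one explicit perturbation that
creates a hyperbolic closed characteristic. It needs no KAM theory, no partial
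sections and no general closing lemma.
\end{abstract}

\tableofcontents

\section{Introduction}

A closed hypersurface $M$ in a symplectic four-manifold $(W,\Omega)$ carries
the two-form $\omega=\Omega|_M$, whose kernel is tangent to the characteristic
foliation. The leaves of this foliation are the trajectories of any
Hamiltonian system with $M$ as a regular energy level. The hypersurface is
\emph{stable} if there is a one-form $\lambda$ on $M$ with
\begin{equation}\label{eq:stable}
\lambda\wedge\omega\neq0 \ \text{ everywhere},\qquad
d\lambda=f\omega\ \text{ for some } f\in C^\infty(M).
\end{equation}
This generalization of the contact type condition goes back to Hofer and
Zehnder \cite{HZ}. It is the standard hypothesis for compactness in symplectic
field theory \cite{BEHWZ}, and its topology was developed by Cieliebak and
Volkov \cite{CV}.

\subsection{Failure of openness and genericity.}

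The contact type condition survives small perturbations of the hypersurface.
Cieliebak, Frauenfelder and Paternain \cite{CFP} showed by a six-dimensional
example that stability need not, and Cardona and Gironella \cite{CG} later
proved that it is not even dense in dimensions at least eight. In dimension
four the question of openness was settled by Cardona \cite{C}, with the
theorem below. We write $\HS(W)$ for the space of closed embedded
hypersurfaces of $W$, with the $C^\infty$-topology.

\begin{theorem}[Cardona]\label{thm:main}
Let $(W,\Omega)$ be a symplectic four-manifold and let $M\in\HS(W)$ be stable.
There are arbitrarily $C^0$-small stable isotopies from $M$ to a stable
hypersurface $\tilde M$ such that the unstable hypersurfaces are residual in
some neighborhood of $\tilde M$ in $\HS(W)$.
\end{theorem}

The proof in \cite{C} uses the KAM theorem, Robinson's generic non-degeneracy
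theorem, the $C^1$-closing lemma, Schwartzman's theory of cross-sections, the
persistence of $\partial$-strong partial sections, and the extension theorems
for stabilizing forms of \cite{CV}. Our purpose is to prove
Theorem~\ref{thm:main} without any of these. Apart from basic differential
topology, we use only three classical normal forms and the persistence of
hyperbolic periodic orbits, all stated in Section~\ref{ss:stable}. The other
results of \cite{C}, on Reeb-like and general volume-preserving flows, are not
treated here.

\subsection{Outline of the proof.}

The function $f$ in \eqref{eq:stable} is a first integral of the
characteristic foliation. As in \cite{C}, we construct $\tilde M$ so that $f$
cannot be constant on any nearby hypersurface, and we show that non-constant
first integrals are exceptional. There are three steps.

Suppose first that $M$ has a non-constant first integral. In action-angle
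coordinates a piece of $M$ is then $T^2\times\Gamma$, where $\Gamma$ is a
planar arc. We arrange that $\lambda=\nu\cdot dq$ there, with $\nu$ the unit
normal of $\Gamma$. This formula stabilizes $T^2\times\Gamma$ for
\emph{every} arc, so $\Gamma$ can be deformed freely. We fold it into the
letter S and place a hyperbolic closed characteristic over each of the three
horizontal strokes. If $f$ were constant on a nearby hypersurface, the periods
of $\lambda$ on these orbits would be an affine function of their actions, and
this affine function would change sign twice.

Next, a stable hypersurface with a non-constant first integral has an
invariant torus near which there is no hyperbolic closed characteristic. The
perturbation used in the first step creates one on that torus. The
hypersurface therefore lies on the boundary of one of countably many open
sets, and the union of these boundaries is meager.

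Finally, we produce the first integral assumed at the start. If $f$ is
constant, all $C^0$-small graphs over $M$ are stable. Near a circle transverse
to $\ker\lambda$, one such graph is foliated by closed characteristics.

\paragraph{Relation to earlier work.}
The overall strategy comes from \cite{C}, as do the ideas of bending an arc in
a $T^2$-invariant model and of perturbing where $\lambda$ is closed.
Integrable regions, their creation by stable homotopies, and their description
by planar curves are studied in \cite[Section~3]{CV}; Lemmas~\ref{lem:chart}
and~\ref{lem:normal} are elementary statements of that kind. Obstructing the
contact type condition by signs of actions is classical \cite{Mc,Ci}. A robust
form of this obstruction appears in \cite{CT}, and the introduction of
\cite{CEP} notes that it also excludes global cross-sections.
Lemma~\ref{lem:zigzag} is a local variant of it. The use of non-degenerate
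periodic orbits against first integrals goes back to Poincar\'e; see
\cite{MM,EP} for generic statements. Our Baire argument is patterned on
Irie's \cite{Ir}, and Lemma~\ref{lem:hyp} uses the familiar device of
prescribing the flow on a Lagrangian by a term linear in the momenta, as in
Ma\~n\'e's examples \cite{Ma}. The simplification comes from combining these
ideas so that only explicit local perturbations are needed.

\paragraph{Organization of this paper.}
Section~\ref{s:pre} sets up toric charts and the basic perturbation.
Section~\ref{s:obs} gives the obstruction to constant $f$, and
Section~\ref{s:fold} realizes it by a stable isotopy. Section~\ref{s:gen}
contains the Baire argument. Theorem~\ref{thm:main} is proved in
Section~\ref{s:main}.

\section{Preliminaries}\label{s:pre}

Everything is smooth, $T^2=\R^2/\Z^2$, and Hamiltonian vector fields are
defined by $\iota_{X_H}\Omega=-dH$. Hypersurfaces are assumed connected. This
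loses nothing, because one unstable component makes a hypersurface unstable,
so in Theorem~\ref{thm:main} it suffices to deform a single component.

\subsection{Stable hypersurfaces and normal forms}\label{ss:stable}

A one-form $\lambda$ satisfying \eqref{eq:stable} is called
\emph{stabilizing}. Equivalently, $\lambda$ is nowhere zero on $\ker\omega$
and $\ker\omega\subset\ker d\lambda$. Its Reeb field $R$ is the section of
$\ker\omega$ with $\lambda(R)=1$. A \emph{first integral} of $M$ is a smooth
function that is constant on each characteristic. Since
$df\wedge\omega=d^2\lambda=0$, the function $f=d\lambda/\omega$ is one.

A \emph{stable isotopy} is a smooth family of embeddings of $M$ into $W$ that
admits a smooth family of stabilizing forms. Up to a sign, any two stabilizing
forms on the same hypersurface are joined by a segment of stabilizing forms.
Hence stable isotopies can be concatenated.

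We use the following standard facts.

\begin{itemize}
\item[(A)] \emph{Collar theorem} \cite{Go}. If $\lambda$ stabilizes $M$, then
$M=\{t=0\}$ has a neighborhood $M\times(-\varepsilon,\varepsilon)$ in which
\[
\Omega=\omega+d(t\lambda)=(1+tf)\,\omega+dt\wedge\lambda .
\]
In particular $\iota_{\partial_t}\Omega=\lambda$ and $X_t=R$.

\item[(B)] \emph{Arnold--Liouville theorem} \cite[\S\S49--50]{Ar}. Suppose two
Poisson commuting functions on $W$ have independent differentials along a
compact component $L$ of a joint level set. Then $L$ has a neighborhood
symplectomorphic to
\[
(T^2\times D,\ dp_1\wedge dq_1+dp_2\wedge dq_2),
\]
where $q\in T^2$ and $p$ ranges over an open disk $D\subset\R^2$. Here $L$ is
the torus over the center of $D$, and both functions depend only on $p$.

\item[(C)] \emph{Neighborhood theorem for circles} \cite[Lecture 5]{We}. Near
any embedded circle $K\subset W$ there are coordinates
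$(\theta,u,x,y)\in\R/\Z\times\R^3$ with $K=\{u=x=y=0\}$ and
$\Omega=du\wedge d\theta+dx\wedge dy$. This is the isotropic neighborhood
theorem, since symplectic vector bundles over a circle are trivial.

\item[(D)] \emph{Persistence.} A closed characteristic $\gamma$ of $M$ is
\emph{hyperbolic} if its linearized return map has no eigenvalue of modulus
one. By the implicit function theorem, every hypersurface sufficiently
$C^\infty$-close to $M$ then has a hyperbolic closed characteristic as
$C^1$-close to $\gamma$ as we wish.
\end{itemize}

The hypersurfaces near a stable $M$ are the graphs of small functions in the
collar (A). So $\HS(W)$ is locally modeled there on the Fr\'echet space
$C^\infty(M)$, and residual sets are dense.

\subsection{Toric charts}

\begin{defi}
A \emph{toric chart} for $M$ is an open subset of $W$, identified
symplectically with $T^2\times D$ as in (B), which meets $M$ in
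$T^2\times\Gamma$. Here $\Gamma=\{H=0\}$ is an arc, the zero set of a function
$H\colon D\to\R$ without critical points.
\end{defi}

We write $s$ for a parameter on $\Gamma$ and $\nu=\nabla H/|\nabla H|$ for its
unit normal. The characteristic foliation of $T^2\times\Gamma$ is spanned by
$Z=\nu\cdot\partial_q$. A toric chart can be \emph{shrunk} by replacing $D$
with a small disk centered at any point of $\Gamma$.

\begin{lemma}\label{lem:chart}
Let $\lambda$ stabilize $M$ and let $F$ be a non-constant first integral. Then
$M$ has a toric chart such that, on $T^2\times\Gamma$, the differential $dF$
has no zeros, $\lambda(Z)>0$, and
\begin{equation}\label{eq:lambda}
\lambda=g(s)\cdot dq+k(q,s)\,ds
\end{equation}
for some functions $g\colon\Gamma\to\R^2$ and $k\colon T^2\times\Gamma\to\R$.
\end{lemma}

\begin{proof}
Extend $F$ to the collar (A) independently of $t$. Since $dF(X_t)=dF(R)=0$,
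the functions $t$ and $F$ commute. By Sard's theorem $F|_M$ has a non-empty
regular level. Apply (B) to one of its components, with $D$ small. This gives
a toric chart with $H=t$ on which $dt$ and $dF$ are independent, and $Z$ is a
positive multiple of $R$.

On each torus $T^2\times\{p\}\subset M$ the fields $R=X_t$ and $X_F$ are
independent and have constant coefficients. Moreover
\[
\lambda(R)=1,\qquad \lambda(X_F)=\Omega(\partial_t,X_F)=dF(\partial_t)=0 .
\]
So the restriction of $\lambda$ to each torus has constant coefficients, which
is \eqref{eq:lambda}.
\end{proof}

The next lemma is the perturbation that we will use twice. Fix a toric chart
and a point $p^0\in\Gamma$. Put $w=\nabla H(p^0)$, and choose
$\chi\in C_c^\infty(D)$ equal to $1$ near $p^0$. Given a non-zero $m\in\Z^2$,
a non-zero $v\in\R^2$ orthogonal to $m$, and $\delta>0$, define
\begin{equation}\label{eq:pert}
\hat H(q,p)=H(p)+\chi(p)\,(p-p^0)\cdot
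\big(v-w+\delta\sin(2\pi\, m\cdot q)\,m\big).
\end{equation}
Rational directions are dense. So we can make $\hat H-H$ arbitrarily
$C^\infty$-small, by first choosing $v$ close to $w$ and then choosing
$\delta$ small. Replacing $\{H=0\}$ with $\{\hat H=0\}$ then gives a
hypersurface $\hat M$ arbitrarily $C^\infty$-close to $M$.

\begin{lemma}\label{lem:hyp}
The circle $\{(rv,p^0): r\in\R\}\subset T^2\times\{p^0\}$ is a hyperbolic
closed characteristic of $\hat M$.
\end{lemma}

\begin{proof}
The function $\hat H$ vanishes on $T^2\times\{p^0\}$, and there Hamilton's
equations read
\[
\dot p=0,\qquad \dot q=v+\delta\sin(2\pi\,m\cdot q)\,m .
\]
Since $m\cdot v=0$, the curve $q=rv$ is a solution, and it is periodic, say of
period $T$. The coordinate $\vartheta=m\cdot q$ is transverse to it within the
torus and satisfies $\dot\vartheta=\delta|m|^2\sin 2\pi\vartheta$. Hence the
linearized return map has the eigenvalue $e^{2\pi\delta|m|^2T}>1$. The return
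map preserves area, so the other eigenvalue is the inverse of this one.
\end{proof}

\section{An obstruction from actions}\label{s:obs}

We describe a configuration of orbits that prevents $d\lambda/\omega$ from
being constant.

\begin{defi}
Let $M$ be a hypersurface with oriented characteristic foliation. A
\emph{zigzag} in $M$ consists of an open set $V\subset W$, a primitive
$\alpha$ of $\Omega|_V$, and three oriented closed characteristics
$\gamma_1,\gamma_2,\gamma_3\subset M\cap V$ such that:
\begin{itemize}
\item[(i)] the three curves are homologous to each other in $M\cap V$;
\item[(ii)] $\gamma_1$ and $\gamma_3$ are oriented along the foliation, and
$\gamma_2$ against it;
\item[(iii)] the actions $y_j=\int_{\gamma_j}\alpha$ satisfy $y_1<y_2<y_3$.
\end{itemize}
The zigzag is \emph{hyperbolic} if the three closed characteristics are.
\end{defi}

\begin{lemma}\label{lem:zigzag}
If $M$ has a hyperbolic zigzag, then it has a neighborhood in $\HS(W)$ in
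which no hypersurface admits a stabilizing form with $d\lambda/\omega$
constant.
\end{lemma}

\begin{proof}
We first check that nearby hypersurfaces have zigzags. Write such a
hypersurface as $\psi(M)$, where $\psi$ is $C^\infty$-close to the inclusion.
By (D), the form $\psi^*\Omega$ has closed characteristics $\gamma_j'$ that
are $C^1$-close to $\gamma_j$. The homologies in (i), together with thin
annuli joining $\gamma_j$ to $\gamma_j'$, lie in a fixed compact subset of
$M\cap V$, which $\psi$ maps into $V$. So the curves $\psi(\gamma_j')$ satisfy
(i). They satisfy (ii) and (iii) by continuity.

Now suppose that a hypersurface with a zigzag has a stabilizing form with
$d\lambda=c\,\omega$, where $c\in\R$. Then $\lambda-c\alpha$ is closed on the
part of the hypersurface lying in $V$. By (i) it has the same integral $b$
over the three curves, so
\[
\int_{\gamma_j}\lambda=c\,y_j+b,\qquad j=1,2,3 .
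\]
By (iii) these three numbers form a monotone sequence. But $\lambda$ is
nowhere zero on the foliation, so by (ii) they are non-zero and alternate in
sign. This is a contradiction.
\end{proof}

\section{Zigzags in stable hypersurfaces}\label{s:fold}

In this section we create a hyperbolic zigzag in any stable hypersurface with
a non-constant first integral.

\subsection{The unit normal as a stabilizing form}

For every cooriented arc $\Gamma$, the form $\nu\cdot dq$ stabilizes
$T^2\times\Gamma$. Indeed, it takes the value $1$ on $Z$, and
\begin{equation}\label{eq:unit}
\iota_Z\,d(\nu\cdot dq)=-(\nu'\cdot\nu)\,ds=0
\end{equation}
because $|\nu|=1$. We show that a global stabilizing form can be brought to
this shape on a small chart.

\begin{lemma}\label{lem:normal}
A stable hypersurface with a non-constant first integral has a toric chart and
a stabilizing form that equals $\nu\cdot dq$ in that chart.
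\end{lemma}

\begin{proof}
Start with the chart of Lemma~\ref{lem:chart}. For a form of type
\eqref{eq:lambda} we have
\[
\lambda(Z)=g\cdot\nu,\qquad \iota_Zd\lambda=(Zk-g'\cdot\nu)\,ds .
\]
The function $k$ has a critical point on each torus, while $g'\cdot\nu$ is
constant on it. So such a form is stabilizing and positive on $Z$ exactly when
\begin{equation}\label{eq:cond}
g\cdot\nu>0,\qquad g'\cdot\nu=0,\qquad Zk=0 .
\end{equation}
Any change of $g$ and $k$ over a compact subarc that preserves \eqref{eq:cond}
thus gives a new stabilizing form on $M$. Multiplying $k$ by a cut-off
function of $s$ and shrinking the chart, we may assume $k=0$. Put
$a=g\cdot\nu>0$.

If $\nu$ is constant, so is $a$. Replace $g$ with $(1-\rho)g+\rho\,a\nu$,
where $\rho(s)$ is a bump function equal to $1$ on a subarc. This does not
change $g\cdot\nu$, so \eqref{eq:cond} still holds.

If $\nu$ is not constant, shrink the chart so that $\nu'\neq0$, and take $s$
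to be the angle of $\nu$. Then $(\nu,\nu')$ is an orthonormal frame and
$\nu''=-\nu$. From $g'\cdot\nu=0$ we get $a'=g\cdot\nu'$, that is,
\[
g=a\nu+a'\nu' .
\]
Conversely, for any positive function $a$ this formula gives
$g'=(a+a'')\nu'$, so it defines a solution of \eqref{eq:cond}. We change $a$
over a compact subarc, keeping it positive, so that it becomes constant on a
smaller subarc.

In both cases $g$ is now a positive constant times $\nu$ on some subarc.
Divide the stabilizing form by this constant and shrink the chart.
\end{proof}

\subsection{Folding the arc}

\begin{prop}\label{prop:fold}
Let $M$ be a stable hypersurface with a non-constant first integral. There are
arbitrarily $C^0$-small stable isotopies from $M$ to a hypersurface
$\tilde M$ with a hyperbolic zigzag.
\end{prop}

\begin{proof}
Take the chart and the stabilizing form of Lemma~\ref{lem:normal}. Let
$\phi_\tau$, $\tau\in[0,1]$, be any compactly supported isotopy of $D$
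starting at the identity, and let $\nu_\tau$ be the unit normal of
$\Gamma_\tau=\phi_\tau(\Gamma)$. Move $M$ by
$(q,p)\mapsto(q,\phi_\tau(p))$ inside the chart and keep it fixed outside.
By \eqref{eq:unit} the forms $\nu_\tau\cdot dq$ stabilize
$T^2\times\Gamma_\tau$. They agree with the given stabilizing form away from
the support of the isotopy, so this is a stable isotopy. It is as $C^0$-small
as we wish if $D$ has been shrunk enough beforehand.

Any three disjoint cooriented compact arcs in $D$ can be carried to any other
three by a compactly supported isotopy. We can therefore arrange that
$\Gamma_1$ contains three horizontal segments, with midpoints
$p^j=(x_j,y_j)$, such that
\[
y_1<y_2<y_3,\qquad \nu_1=(0,\sigma_j)\ \text{ on the $j$-th segment},
\qquad(\sigma_1,\sigma_2,\sigma_3)=(1,-1,1).
\]
Concretely, we fold $\Gamma$ as in Figure~\ref{fig:fold}.

\begin{figure}[!ht]
\centering
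\begin{tikzpicture}[scale=0.95]
\draw[thick] (-3,0)--(1,0) arc(-90:90:0.5) -- (-1,1) arc(270:90:0.5)
  -- (1.5,2) to[out=0,in=180] (3.5,0) -- (4.3,0);
\foreach \y in {0,1,2} \fill (0,\y) circle (1.6pt);
\draw[->] (0,0)--(0,0.38);
\draw[->] (0,1)--(0,0.62);
\draw[->] (0,2)--(0,2.38);
\node[below] at (0,0) {$p^1$};
\node[above left] at (0,1) {$p^2$};
\node[above left] at (0,2) {$p^3$};
\node[right] at (2.6,1.2) {$\Gamma_1$};
\end{tikzpicture}
\caption{The folded arc and its unit normal at the points $p^j$.}
\label{fig:fold}
\end{figure}

Choose disjoint disks $D_j\subset D$ centered at $p^j$, each meeting
$\Gamma_1$ only in a horizontal diameter. Then $T^2\times D_j$ is a toric
chart with $H=\sigma_j(p_2-y_j)$, and the stabilizing form there is
$\sigma_j\,dq_2$. In each of these charts apply \eqref{eq:pert} with
$p^0=p^j$, $v=w=(0,\sigma_j)$ and $m=(1,0)$, which gives
\[
\hat H=\sigma_j(p_2-y_j)+\delta\,\chi(p)\,(p_1-x_j)\sin 2\pi q_1 .
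\]
The form $\sigma_j\,dq_2$ is closed, and its value on $X_{\hat H}$ is
$\sigma_j\,\partial\hat H/\partial p_2=1+O(\delta)$. It therefore stabilizes
$\{\hat H=0\}$ for all small $\delta\geq0$. Increasing $\delta$ from $0$ to a
small positive value is thus a $C^\infty$-small stable isotopy. Let
$\tilde M$ be its endpoint, with the characteristic foliation oriented by the
stabilizing form.

By Lemma~\ref{lem:hyp}, the circles $\gamma_j=\{q_1=0,\ p=p^j\}$ are
hyperbolic closed characteristics of $\tilde M$. Orient all three by
$\partial_{q_2}$, and take $V=T^2\times D$ and $\alpha=p\cdot dq$. The
perturbation vanishes where $q_1=0$, so $\tilde M$ contains the cylinder
$\{q_1=0,\ p\in\Gamma_1\}$, and this gives (i). The stabilizing form takes the
value $\sigma_j$ on the tangent vector of $\gamma_j$, which gives (ii).
Finally $\int_{\gamma_j}\alpha=y_j$, which gives (iii).
\end{proof}

\section{Generic non-integrability}\label{s:gen}

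The same perturbation shows that first integrals are exceptional. We need this
only for stable hypersurfaces.

\begin{prop}\label{prop:meager}
The stable hypersurfaces that have a non-constant first integral form a meager
subset of $\HS(W)$.
\end{prop}

\begin{proof}
Let $\mathcal B$ be a countable basis for the topology of $W$ that is closed
under finite unions. For $U\in\mathcal B$, let $\mathcal O_U\subset\HS(W)$ be
the set of hypersurfaces that have a hyperbolic closed characteristic
contained in $U$. By (D) this set is open, so its boundary
$\overline{\mathcal O_U}\setminus\mathcal O_U$ is nowhere dense. It suffices
to show that every stable $M$ with a non-constant first integral $F$ lies in
one of these countably many boundaries.

Take the toric chart of Lemma~\ref{lem:chart} and a point $p^0\in\Gamma$. By
compactness of the torus there is $U\in\mathcal B$ with
\[
T^2\times\{p^0\}\subset U\subset T^2\times D .
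\]
Lemma~\ref{lem:hyp} shows that $M\in\overline{\mathcal O_U}$.

On the other hand, $dF$ vanishes along every hyperbolic closed characteristic
of $M$. Indeed, the restriction of $F$ to a transverse disk is invariant under
the return map. Its differential at the fixed point is then invariant under
the linearized return map, which does not have the eigenvalue $1$. Since $dF$
has no zeros on $M\cap U$, we conclude that $M\notin\mathcal O_U$.
\end{proof}

\section{Proof of the main theorem}\label{s:main}

We first treat hypersurfaces with a non-constant first integral, and then
reduce the general case to that one.

\subsection{The case with a first integral}

\begin{prop}\label{prop:special}
Theorem~\ref{thm:main} holds when $M$ has a non-constant first integral.
\end{prop}

\begin{proof}
Let $\tilde M$ be given by Proposition~\ref{prop:fold}, and let $\mathcal U$
be an open neighborhood of $\tilde M$ as in Lemma~\ref{lem:zigzag}. If a
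hypersurface in $\mathcal U$ has a stabilizing form $\lambda$, then
$d\lambda/\omega$ is a non-constant first integral. By
Proposition~\ref{prop:meager}, the stable hypersurfaces form a meager subset
of $\mathcal U$. Hence the unstable ones are residual in $\mathcal U$.
\end{proof}

\subsection{Creating a first integral}

\begin{prop}\label{prop:integral}
Every stable hypersurface $M$ admits arbitrarily $C^0$-small stable isotopies
to a hypersurface with a non-constant first integral.
\end{prop}

\begin{proof}
Let $\lambda$ stabilize $M$. If $d\lambda/\omega$ is not constant, it is the
required first integral. So assume that $d\lambda=c\,\omega$ with $c\in\R$. In
the collar (A), the graph $M_h$ of a function $h$ carries the two-form
$\omega_h=\omega+d(h\lambda)$. The one-form $\lambda_h=(1+ch)\lambda$
satisfies
\[
d\lambda_h=c\,\omega_h,\qquad
\lambda_h\wedge\omega_h=(1+ch)^2\,\lambda\wedge\omega .
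\]
Hence, whenever $\sup|h|$ is small, the graphs $M_{\tau h}$ with
$\tau\in[0,1]$ form a $C^0$-small stable isotopy. No bound on the derivatives
of $h$ is needed.

There is an embedded circle $K\subset M$ on whose tangent vector $\lambda$ is
positive. To find it, take a flow box of $R$ around an accumulation point of a
forward orbit. The orbit crosses the box twice, along flow lines as close
together as we wish. Steer from the later crossing to the earlier one along a
path almost tangent to $R$. This gives an immersed loop on which $\lambda>0$.
As $\dim M=3$, a $C^1$-small perturbation makes the loop embedded.

Take the coordinates (C) around $K$ and consider the local hypersurface
$N=\{u=0\}$. Its characteristics are the circles on which $x$ and $y$ are
constant, and $K$ is one of them. So along $K$ the tangent space of $N$ is the
$\Omega$-orthogonal of $TK$. Since
\[
\Omega(\partial_t,\dot K)=\lambda(\dot K)>0,
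\]
the field $\partial_t$ is transverse to $N$ along $K$. The collar projection
$N\to M$ is thus a local diffeomorphism along $K$, and it is the identity on
$K$. Consequently, near $K$, the hypersurface $N$ is the graph of a function
$h_0$ that vanishes on $K$.

Multiply $h_0$ by a cut-off function with values in $[0,1]$, equal to $1$ near
$K$ and supported in a thin neighborhood of $K$. This gives
$h\in C^\infty(M)$ with $\sup|h|$ as small as we wish, such that $M_h$
coincides with $N$ near $K$. A bump function of $x^2+y^2$ with small support,
extended by zero, is a non-constant first integral of $M_h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:integral} to $M$ and then
Proposition~\ref{prop:special} to the resulting hypersurface. The
concatenation of the two stable isotopies is stable, and it can be made
arbitrarily $C^0$-small.
\end{proof}

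\end{document}
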